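\documentclass[paper=a4]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}\setlist{noitemsep,leftmargin=*}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Hy}{\mathbb H}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\eoex}{\hfill$\diamond$}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\addtokomafont{sectioning}{\rmfamily}

\title{The Bellows Problem for Hyperbolic Manifolds with Polyhedral Boundary}
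\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A compact hyperbolic manifold with polyhedral boundary flexes if its
  metric can be deformed while every boundary face stays congruent to
  itself. The holonomy is allowed to change. We prove that the volume
  is constant during a flex in every odd dimension $n\ge 3$. In
  dimension four this is false: we construct a compact hyperbolic
  manifold that flexes with strictly monotone volume.
\end{abstract}

\section*{Introduction}

The bellows problem asks whether a body bounded by rigid plates, hinged
along their common faces, can change its volume. For polyhedra in
Euclidean space the answer is no. This is due to Sabitov in dimension
three \cite{Sabitov,CSW} and to Gaifullin in higher dimensions
\cite{G14}. On the sphere the volume can change \cite{Alexandrov}. For
bounded polyhedra in hyperbolic space $\Hy^n$, $n\ge3$, Gaifullin proved
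that it is constant if $n$ is odd \cite{G15} or if the edges are
sufficiently short \cite{G17}.

The question makes sense for every compact hyperbolic manifold with
polyhedral boundary. A deformation may then change the holonomy as well
as the dihedral angles. The two extreme cases are polyhedra, which have
no holonomy, and closed manifolds, for which the volume of a
representation is known to be locally constant \cite{BCG}. We are not
aware of an earlier result on the general case, even for $n=3$, or of
any compact hyperbolic example of dimension $n\ge3$ whose volume changes.

Our first result, Theorem~\ref{thm:odd}, says that the volume is
constant if $n$ is odd. There is no restriction on the topology or the
holonomy, and self-intersections are allowed. Its analogue for flat
manifolds is false (Example~\ref{ex:flat}). The proof complexifies the
flex and examines the points where a dihedral angle has a logarithmic
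singularity. These are the bonds of \cite{HSS}. Each bond has a real
weight, and Theorem~\ref{thm:weight} shows that this weight is also an
integer multiple of $\ci^n$ times the volume of the $(n-2)$-sphere. The
idea of playing real against imaginary periods is Gaifullin's
\cite{G15}. We obtain the periods from a sphere bundle, without
continuing the volume of a simplex analytically.

Section~\ref{sec:four} shows that the parity assumption cannot be
dropped. Theorem~\ref{thm:four} provides a compact hyperbolic
four-manifold whose volume changes during a flex. Its interior has no
singularities, and its boundary is merely bent along closed totally
geodesic surfaces. The construction is based on ideal four-simplices and
on the homological methods of Dupont and Sah \cite{DS,Dupont}.

We do not decide the even dimensions $n\ge6$. Moreover, our example has
varying holonomy, so it says nothing about polyhedra in~$\Hy^4$.

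\section{The complex hyperboloid}
\label{sec:hyperboloid}

This section fixes notation and records two identities for the volume
form. Throughout the paper, $n\ge3$, and $\omega_k$ is the volume of the
unit $k$-sphere.

Let $\langle x,y\rangle=-x_0y_0+x_1y_1+\dots+x_ny_n$ be the Minkowski
form, extended bilinearly to $\C^{n+1}$, and put
$Q=\{x\in\C^{n+1}\mid\langle x,x\rangle=-1\}$. Hyperbolic space $\Hy^n$
consists of the real points of $Q$ with $x_0>0$. Its group of direct
isometries is denoted by $G$, and the complex special orthogonal group
of the Minkowski form by $G_\C$. The volume form of $\Hy^n$ extends to
the $G_\C$-invariant closed holomorphic form
\[
  \Omega_x(u_1,\dots,u_n)=\det(x,u_1,\dots,u_n)
\]
on $Q$. The quadric $Q$ deformation retracts onto the sphere of all
points $(y_0,\ci y_1,\dots,\ci y_n)$ with $y\in\R^{n+1}$ and
$\sum y_j^2=1$. The integral of $\Omega$ over this sphere is
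$\pm\ci^n\omega_n$.

We identify the Lie algebra $\mathfrak g$ of $G_\C$ with
$\Lambda^2\C^{n+1}$ by letting $a\wedge b$ act as
$x\mapsto\langle a,x\rangle b-\langle b,x\rangle a$. For
$B\in\mathfrak g$, we define an $(n-2)$-form $\mu(B)$ on $Q$ by linearity
and
\begin{equation}
  \label{eq:mu}
  \mu(a\wedge b)_x(u_1,\dots,u_{n-2})
  =-\frac{1}{n-1}\det(x,a,b,u_1,\dots,u_{n-2}).
\end{equation}

\begin{lem}
  \label{lem:mu}
  The forms $\mu(B)$ have the following properties:
  \begin{enumerate}[label=\alph*)]
  \item $g^*\mu(gBg^{-1})=\mu(B)$ for all $g\in G_\C$.
  \item If $s\mapsto g(s)$ is a smooth path in $G_\C$, then the
    pull-back of $\Omega$ under $(s,x)\mapsto g(s)x$ is
    $\Omega+ds\wedge d\mu(g^{-1}\dot g)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  a) follows from $\det g=1$ and $g(a\wedge b)g^{-1}=ga\wedge gb$.

  b) Let $\iota_B$ denote contraction with the vector field
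  $x\mapsto Bx$. By invariance of $\Omega$, the pull-back is
  $\Omega+ds\wedge\iota_{g^{-1}\dot g}\Omega$. So we have to show that
  $d\mu(B)=\iota_B\Omega$. Let $u=(u_1,\dots,u_{n-1})$ be tangent
  vectors at $x$. The vectors $a+\langle a,x\rangle x$ and
  $b+\langle b,x\rangle x$ are also tangent, and any $n+1$ tangent
  vectors are linearly dependent. Therefore
  \[
    d\mu(a\wedge b)(u)=-\det(a,b,u)
    =\det\bigl(x,\langle a,x\rangle b-\langle b,x\rangle a,u\bigr).
    \qedhere
  \]
\end{proof}

\section{Flexible manifolds}
\label{sec:flexible}

We now define flexes, extend them to the complex domain, and express the
change of volume as the integral of a closed form.

Let $M$ be a compact, connected, oriented and triangulated $n$-manifold
with universal cover $\widetilde M$. The simplices of dimensions $n-1$
and $n-2$ in the boundary of $M$ or $\widetilde M$ are called
\emph{facets} and \emph{ridges}, respectively.

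\begin{defn}
  A \emph{configuration} of $M$ is a pair $(\rho,p)$, where
  $\rho\colon\pi_1M\to G$ is a homomorphism and $p$ is a
  $\rho$-equivariant map from the vertices of $\widetilde M$ to $\Hy^n$
  that takes the vertices of each facet to linearly independent vectors.
\end{defn}

We extend $p$ affinely over each simplex and project radially to
$\Hy^n$. This gives an equivariant map $f\colon\widetilde M\to\Hy^n$.
The form $f^*\Omega$ descends to $M$, and
\[
  V(\rho,p)=\int_M f^*\Omega
\]
is the \emph{volume} of the configuration. It depends continuously on
$(\rho,p)$. We call the configuration \emph{geometric} if $f$ is locally
injective and preserves orientation. In this case $M$ is a hyperbolic
manifold with polyhedral boundary, $f$ is its developing map, and $V$ is
its Riemannian volume.

\begin{defn}
  Fix a configuration $(\rho_0,p_0)$, with associated map $f_0$. The
  \emph{configuration set} $K$ consists of all configurations that give
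  each boundary edge the same length as $(\rho_0,p_0)$. A \emph{flex} is
  a continuous path in~$K$.
\end{defn}

The $(n-2)$-dimensional volume $\vol(F)$ of the image of a ridge $F$ is
constant on~$K$.

\begin{example}
  \label{ex:flat}
  The same definitions apply in Euclidean geometry. The product of a
  hinged parallelogram with a flat $(n-2)$-torus is a flexible flat
  manifold of non-constant volume. Thus the bellows theorem for
  polyhedra in a given geometry does not imply the one for manifolds.
  \eoex
\end{example}

A configuration is determined by the images of finitely many generators
of $\pi_1M$ and of finitely many vertices. In these coordinates $K$ is
semialgebraic. It is contained in the affine algebraic set $K_\C$ of all
equivariant pairs $(\rho,p)$ with values in $G_\C$ and $Q$ such that
\[
  \langle p(v),p(w)\rangle=\langle p_0(v),p_0(w)\rangle
  \quad\text{for every boundary edge $vw$.}
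\]

Let $\sigma$ be a facet of $\widetilde M$. Its vertices span, under
$p_0$, a non-degenerate hyperplane. Hence, for $(\rho,p)\in K_\C$, there
is a unique $g_\sigma\in G_\C$ with $g_\sigma p_0(v)=p(v)$ for all
vertices $v$ of $\sigma$. It takes the vector product of the $p_0(v)$ to
that of the $p(v)$, so its entries are polynomial functions on $K_\C$.
Uniqueness gives
\begin{equation}
  \label{eq:equiv}
  g_{\gamma\sigma}=\rho(\gamma)\,g_\sigma\,\rho_0(\gamma)^{-1}
  \quad\text{for }\gamma\in\pi_1M.
\end{equation}
The maps $g_\sigma f_0|_\sigma$ agree on common faces and define an
equivariant map $f\colon\partial\widetilde M\to Q$. For points of $K$,
it is the restriction of the map $f$ introduced above.

Now let $F$ be the common ridge of two facets $\sigma$ and $\sigma'$,
oriented as a part of $\partial\sigma$. Choose a real orthonormal basis
$a,b$ of the plane orthogonal to $f_0(F)$ such that the determinant in
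\eqref{eq:mu} is positive on positive tangent frames of $f_0(F)$, and
put $J_F=a\wedge b$. Since $g_{\sigma'}^{-1}g_\sigma$ fixes $f_0(F)$
pointwise, we can write
\begin{equation}
  \label{eq:angle}
  g_\sigma=g_{\sigma'}\exp(\varphi_FJ_F),
  \qquad\varphi_F\in\C/2\pi\Z.
\end{equation}
Interchanging $\sigma$ and $\sigma'$ changes the sign of $J_F$ and
leaves $\varphi_F$ unchanged. By \eqref{eq:equiv}, $\varphi_F$ depends
only on the image of $F$ in $M$. For a geometric flex it is the change
of the dihedral angle at $F$. The function
\[
  \tau_F=e^{\ci\varphi_F}
\]
is the eigenvalue of $g_{\sigma'}^{-1}g_\sigma$ on $a-\ci b$. It is a
polynomial function without zeros on $K_\C$. Summing over the ridges of
$M$, we set
\[
  \eta=-\frac{1}{n-1}\sum_F\vol(F)\,d\varphi_F.
\]

Consider a smooth map $s\mapsto(\rho_s,p_s)$ from $I$ to $K_\C$, where
$I$ is a compact interval or a circle. Let $E$ be the quotient of
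$I\times\widetilde M\times Q$ by the action
$\gamma(s,y,x)=(s,\gamma y,\rho_s(\gamma)x)$ of $\pi_1M$. It is a bundle
over $I\times M$ with fibre $Q$, and $f$ defines a section over
$I\times\partial M$. Forms on $E$ are understood to be smooth over each
simplex of $M$ and compatible on common faces. The form in the next
lemma is a variant of Chern's transgression form \cite{Chern}.

\begin{lem}
  \label{lem:Phi}
  There is a closed $n$-form $\Phi$ on $E$ that equals $\Omega$ on each
  slice $s=\mathrm{const}$ and satisfies
  \[
    \int_{I\times\partial M}f^*\Phi=\int_I\eta.
  \]
\end{lem}

\begin{proof}
  Choose a map $A\colon I\times\widetilde M\to\mathfrak g$ with
  \begin{equation}
    \label{eq:A}
    A(s,\gamma y)=\rho_s(\gamma)A(s,y)\rho_s(\gamma)^{-1}
    +\dot\rho_s(\gamma)\rho_s(\gamma)^{-1}.
  \end{equation}
  This is possible because the right-hand side defines an affine action
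  of $\pi_1M$ on $\mathfrak g$. We put $A=0$ at one vertex of each
  orbit, use \eqref{eq:A} at the other vertices, and extend affinely
  over the simplices. On $I\times\widetilde M\times Q$, define
  \[
    \Phi=\Omega-ds\wedge d\bigl(\mu(A)\bigr).
  \]
  This form is closed. By Lemma~\ref{lem:mu} and \eqref{eq:A}, pulling
  back by $\gamma$ adds the same term
  $ds\wedge d\mu(\rho_s(\gamma)^{-1}\dot\rho_s(\gamma))$ to $\Omega$ and
  to $ds\wedge d(\mu(A))$. Hence $\Phi$ descends to $E$.

  For a facet $\sigma$, put $A_\sigma=\dot g_\sigma g_\sigma^{-1}$. On
  $I\times\sigma$ we have $f=g_\sigma f_0$, and $f_0^*\Omega$ vanishes
  there because $\dim\sigma=n-1$. Lemma~\ref{lem:mu} gives
  \[
    f^*\Phi=ds\wedge d\bigl(f^*\mu(A_\sigma-A)\bigr).
  \]
  By \eqref{eq:equiv}, the $A_\sigma$ obey the rule \eqref{eq:A}, so for
  fixed $s$ the form $f^*\mu(A_\sigma-A)$ descends to the corresponding
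  facet of $M$. We apply Stokes' theorem on each facet. The terms with
  $A$ cancel in pairs, and we obtain
  \[
    \int_{I\times\partial M}f^*\Phi
    =\int_I\Bigl(\sum_F\int_Ff^*\mu(A_\sigma-A_{\sigma'})\Bigr)ds.
  \]
  By \eqref{eq:angle},
  $A_\sigma-A_{\sigma'}=\dot\varphi_F\,g_{\sigma'}J_Fg_{\sigma'}^{-1}$.
  The inner integral therefore equals
  $\dot\varphi_F\int_Ff_0^*\mu(J_F)=-\dot\varphi_F\vol(F)/(n-1)$.
\end{proof}

For real paths we recover Schl\"afli's formula.

\begin{cor}
  \label{cor:schlafli}
  Along every smooth flex we have $dV=\eta$.
\end{cor}

\begin{proof}
  In this case $f$ is defined over all of $[s_0,s_1]\times M$. Since
  $f^*\Phi$ is closed, its integral over $[s_0,s_1]\times\partial M$ is
  $V(s_1)-V(s_0)$.
\end{proof}

\section{Bonds}
\label{sec:bonds}

Here we study the poles of $\eta$ on a complex curve of configurations.
In odd dimensions their residues turn out to vanish, and the constancy
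of the volume follows.

\subsection{The weight of a bond}

Let $C\subset K_\C$ be an irreducible algebraic curve and $\widehat C$
its smooth projective model. Each $\tau_F$ is a non-zero rational
function on $\widehat C$. The following notion is adapted from
\cite{HSS}, where it is defined for linkages.

\begin{defn}
  A \emph{bond} is a point $\beta\in\widehat C$ at which some $\tau_F$
  has a zero or a pole. Its \emph{weight} is the real number
  \[
    w(\beta)=\sum_F\ord_\beta(\tau_F)\vol(F).
  \]
\end{defn}

For polyhedra, linear relations among ridge volumes that arise in this
way are studied in \cite{GI,GGLS}.

\begin{thm}
  \label{thm:weight}
  The weight of every bond lies in $\ci^n\omega_{n-2}\Z$. In particular,
  it is zero if $n$ is odd.
\end{thm}

\begin{proof}
  Let $I$ be a small circle around $\beta$. It maps smoothly to $K_\C$,
  and
  \[
    \int_I\eta=-\frac{2\pi}{n-1}\,w(\beta).
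  \]
  The $n$-cycle $f(I\times\partial M)$ in $E$ projects to
  $I\times\partial M$, which bounds in $I\times M$. The fibre $Q$ has
  the homotopy type of an $n$-sphere. By the Serre spectral sequence,
  \[
    H_n(Q;\Z)\longrightarrow H_n(E;\Z)\longrightarrow H_n(I\times M;\Z)
  \]
  is exact. So $f(I\times\partial M)$ is homologous to a cycle in one
  fibre. There $\Phi$ equals $\Omega$, and Lemma~\ref{lem:Phi} yields
  $\int_I\eta\in\ci^n\omega_n\Z$. It remains to use
  $\omega_n=2\pi\omega_{n-2}/(n-1)$.
\end{proof}

\subsection{Odd dimensions}

\begin{thm}
  \label{thm:odd}
  If $n\ge3$ is odd, then $V$ is constant on each connected component of
  $K$. In particular, the volume is constant during every flex, and it
  takes only finitely many values for a given triangulated manifold with
  given boundary edge lengths.
\end{thm}

\begin{proof}
  We first show that $\eta$ vanishes on every irreducible curve
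  $C\subset K_\C$, by an argument of the kind used in \cite{GI}. Let
  $c_1,\dots,c_r$ be a basis of the subgroup of $\R$ generated by the
  ridge volumes, and write $\vol(F)=\sum_jm_{F,j}c_j$ with
  $m_{F,j}\in\Z$. Put $h_j=\prod_F\tau_F^{m_{F,j}}$. By
  Theorem~\ref{thm:weight},
  \[
    \sum_jc_j\ord_\beta(h_j)=w(\beta)=0
  \]
  at every bond. The $c_j$ are linearly independent over $\Q$, so no
  $h_j$ has a zero or a pole on $\widehat C$. Hence all $h_j$ are
  constant, and $\eta=\frac{\ci}{n-1}\sum_jc_j\,dh_j/h_j=0$ on $C$.

  The semialgebraic set $K$ has finitely many components, and two points
  of the same component are joined by a continuous semialgebraic path
  \cite[Chapter~2]{BCR}. After removal of finitely many parameter values,
  the path consists of analytic arcs, each of which is constant or lies
  on an irreducible curve in $K_\C$. By Corollary~\ref{cor:schlafli},
  $V$ is constant on each arc. By continuity it is constant on the
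  whole path.
\end{proof}

\section{A counterexample in dimension four}
\label{sec:four}

For $n=4$, Theorem~\ref{thm:weight} allows weights in $4\pi\Z$, and the
area of a closed oriented hyperbolic surface is such a number. In this
section we bend a closed hyperbolic three-manifold along such a surface.
We then show that several copies of the bent manifold, together with a
rigid hypersurface, bound a family of hyperbolic four-manifolds.

\subsection{Ideal simplices}

In order to treat all members of a family at once, we work over the
field $\F$ of germs of continuous semialgebraic functions of $t$ for
$t\to0^+$. It is real closed and contains $\R$ as the constants, and
each of its elements is analytic on some interval $(0,\varepsilon)$
\cite{BCR}. Let $\widehat G(\F)$ be the group of linear isometries of the
Minkowski form on $\F^5$ that preserve the positive cone, and let
$G(\F)$ be the subgroup of determinant one. Both are regarded as
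discrete groups. An \emph{ideal point} is an isotropic line in $\F^5$,
and an \emph{ideal simplex} consists of five ideal points that span
$\F^5$.

Let $\T=\{u\in\F[\ci]\mid u\bar u=1\}$. An ideal simplex $\Delta$ has ten
triangular faces $T$, with dihedral angles $\theta_T$. We put
\[
  u(\Delta)=\prod_Te^{2\ci\theta_T}\in\T.
\]

\begin{lem}
  \label{lem:nonconstant}
  There is an ideal simplex $\Delta$ over $\F$ for which $u(\Delta)$ is
  not constant.
\end{lem}

\begin{proof}
  The regular real ideal simplex has dihedral angles $\arccos(1/3)$,
  because its vertex links are regular Euclidean tetrahedra. This angle
  is not a rational multiple of $\pi$, so $u\ne1$ for this simplex. Move
  one vertex along a semialgebraic path until it first reaches the
  two-sphere through the other four, at a point that is not concyclic
  with any three of them. The hyperplanes of all five faces have the
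  same limit, so $u$ tends to $1$. Thus $u$ has non-zero derivative at
  some parameter value. Take the germ of the path at this value.
\end{proof}

Let $\Hy^2\subset\Hy^3\subset\Hy^4$ be given by $x_3=x_4=0$ and $x_4=0$.
For $u\in\T$, let $R(u)\in G(\F)$ be the rotation about $\Hy^2$ that
multiplies $x_3+\ci x_4$ by $u$. Let $S=\Hy^2/\Gamma$ be a closed
oriented real hyperbolic surface, where $\Gamma\subset G$ acts trivially
on $x_3$ and $x_4$. Then $R(u)$ commutes with $\Gamma$. The homomorphism
$\Gamma\times\Z\to G(\F)$, $(\gamma,j)\mapsto\gamma R(u)^j$, takes the
fundamental class of $S\times S^1$ to a class
\[
  z(u)\in H_3(G(\F);\Q).
\]
The cross product is bilinear, so $z(uu')=z(u)+z(u')$. This identity
holds in the homology of any subgroup that contains $\Gamma$, $R(u)$ and
$R(u')$.

\begin{lem}
  \label{lem:vanishing}
  We have $z(u(\Delta))=0$ for every ideal simplex $\Delta$ over $\F$.
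\end{lem}

\begin{proof}
  Write $\widehat G=\widehat G(\F)$, and let $\Q^-$ be $\Q$ with
  $\widehat G$ acting by the determinant. By Shapiro's lemma,
  \[
    H_3(G(\F);\Q)=H_3(\widehat G;\Q)\oplus H_3(\widehat G;\Q^-).
  \]
  Conjugation by the reflection $x_4\mapsto-x_4$ fixes $\Gamma$ and
  inverts $R(u)$. It takes $z(u)$ to $-z(u)$, so the first component of
  $z(u)$ is zero.

  For the second component, let $C_*$ be the rational oriented chain
  complex of the full simplex on the set of ideal points. It is a
  resolution of $\Q$, so there is a spectral sequence
  \[
    E^1_{p,q}=H_q(\widehat G;C_p\otimes\Q^-)
    \Longrightarrow H_{p+q}(\widehat G;\Q^-).
  \]
  The term $E^1_{p,q}$ is a sum of homology groups of stabilizers of
  sets of $p+1$ ideal points, with coefficients twisted by the
  determinant and by the sign of the induced permutation
  \cite[Chapter~VII]{Brown}. Recall that the homology of a group with
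  coefficients in a rational vector space vanishes if a central element
  acts on this space by a rational scalar other than $1$. We find:
  \begin{itemize}
  \item $E^1_{0,q}=0$ for all $q$. The stabilizer of a point is
    $\F^3\rtimes(\F_{>0}\times\mathrm O_3(\F))$. The dilation by $-2$ is
    central in the quotient by $\F^3$, and it acts on
    $H_j(\F^3;\Q^-)=\Lambda^j_\Q(\F^3)\otimes\Q^-$ by $-(-2)^j\ne1$. Now
    apply the Hochschild--Serre spectral sequence.
  \item $E^1_{1,q}=0$ for all $q$. The map that is $1$ on the span of two
    ideal points and $-1$ on its orthogonal complement is central in
    their stabilizer and has determinant $-1$.
  \item $E^1_{3,0}=0$, because any four ideal points are fixed by a
    reflection.
  \end{itemize}
  It follows that $H_3(\widehat G;\Q^-)=E^\infty_{2,1}$, and that this
  group is a quotient of $E^1_{2,1}$.

  We write $[g]\otimes m$ for the one-chain of the group with boundary
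  $gm-m$. Modulo boundaries,
  \begin{equation}
    \label{eq:bar}
    [gg']\otimes m\equiv[g]\otimes g'm+[g']\otimes m.
  \end{equation}
  For an oriented ideal triangle $T$, let $R_T(u)$ be the rotation by
  $u\in\T$ about the plane of $T$, with the sense determined by the
  orientations of $T$ and of the ambient space. The group $G(\F)$ is
  transitive on ordered triples of distinct ideal points. Hence the
  class $\kappa(u)\in E^\infty_{2,1}$ of $[R_T(u)]\otimes T$ does not
  depend on $T$. By \eqref{eq:bar}, $\kappa$ is a homomorphism.

  Next we show that $\kappa(u(\Delta))=0$. Orient $\Delta$ positively.
  Since $E^1_{3,0}=0$, it defines an element of $E^2_{4,0}$. Write
  $\partial\Delta=\sum P$ as a sum of five oriented tetrahedra, and let
  $r_P$ be the reflection in the hyperplane of $P$. In
  $C_3\otimes\Q^-$ we have $r_PP=-P$, so $[r_P]\otimes P$ has boundary
  $-2P$. Up to sign, $2\,d^2\Delta$ is therefore represented by
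  \[
    \sum_P[r_P]\otimes\partial P
    =\sum_T\bigl([r_P]-[r_{P'}]\bigr)\otimes T
    \equiv-\sum_T[r_Pr_{P'}]\otimes T.
  \]
  Here $T$ is the common face of $P$ and $P'$, oriented as a part of
  $\partial P$, and we have used \eqref{eq:bar} with $r_{P'}T=-T$. The
  product $r_Pr_{P'}$ is $R_T(e^{\pm2\ci\theta_T})$. The sign is the
  same for all ten triangles, because the orientation of $T$ is in each
  case obtained from that of $\Delta$ by passing first to $P$ and then
  to $T$. Thus the image of $2\,d^2\Delta$ in $E^\infty_{2,1}$, which is
  zero, equals $\pm\kappa(u(\Delta))$.

  Finally, let $C'_*\subset C_*$ be the subcomplex spanned by the ideal
  points of $\Hy^2$. It is again a resolution of $\Q$, it is invariant
  under $\Gamma$, and $R(u)$ acts trivially on it. In the double complex
  of $\Gamma$ with coefficients in $C'_*$, represent the fundamental
  class of $S$ by a cycle $c_0+c_1+c_2$, where $c_p$ is a $(2-p)$-chain
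  with coefficients in $C'_p$. Up to sign, the cross product of this
  cycle with $[R(u)]$ represents $z(u)$. It has no component with
  $p>2$, and its component with $p=2$ is $\pm[R(u)]\otimes c_2$. Now
  $c_2$ is a rational combination of ideal triangles in $\Hy^2$. Hence
  the image of $z(u)$ in $H_3(\widehat G;\Q^-)$ is a rational multiple
  of $\kappa(u)$. For $u=u(\Delta)$ it vanishes.
\end{proof}

\subsection{Bending}

Let $W$ be a compact, connected, oriented hyperbolic three-manifold whose
boundary $S$ is non-empty, connected and totally geodesic. Examples with
$S$ of genus two are given in \cite{Fujii}. We develop $W$ into $\Hy^3$
so that one lift of $S$ is $\Hy^2$. Let $h\colon\pi_1W\to G$ be the
holonomy, acting trivially on $x_4$, and let $\Gamma=h(\pi_1S)$.

Let $N=W\cup_SW'$ be the double of $W$. Its fundamental group is the
amalgam of two copies of $\pi_1W$ over $\pi_1S$. For $v\in\T$, define
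\[
  \rho^v\colon\pi_1N\to G(\F)
\]
to be $h$ on the first factor and $R(v)hR(v)^{-1}$ on the second. Since
$R(-1)$ acts on $\Hy^3$ as the reflection in $\Hy^2$, the homomorphism
$\rho^{-1}$ for $v=-1$ is the holonomy of the closed hyperbolic manifold
$N$.

For $v=-e^{\ci\varphi}$ we obtain the bending of $N$ along $S$ by the
angle $\varphi$ \cite{JM}. It comes with a $\rho^v$-equivariant
\emph{bending map} from $\widetilde N=\Hy^3$ to $\Hy^4$. On the two lifts
of $W$ and $W'$ adjacent to $\Hy^2$, this map is the inclusion and the
rotation $R(e^{\ci\varphi})$, respectively. It is an isometry on every
lift of $W$ or $W'$.

\begin{lem}
  \label{lem:family}
  There are an interval $(0,\varepsilon)$, a point $t_0$ in it, an
  analytic function $\varphi$ on it, and a subgroup $\Pi\subset G(\F)$
  with the following properties:
  \begin{enumerate}[label=\alph*)]
  \item $\varphi(t_0)=0$ and $\varphi'(t_0)\ne0$, and
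    $v=-e^{\ci\varphi}$ belongs to $\T$.
  \item The entries of all elements of $\Pi$ are analytic on
    $(0,\varepsilon)$, and evaluation at any $t\in(0,\varepsilon)$ is a
    homomorphism $\ev_t\colon\Pi\to G$.
  \item $\rho^v$ takes values in $\Pi$, and $\rho^v_*[N]=0$ in
    $H_3(\Pi;\Q)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Take $u=u(\Delta)$ from Lemma~\ref{lem:nonconstant}. Homology commutes
  with direct limits. By Lemma~\ref{lem:vanishing}, $z(u)$ therefore
  vanishes in a finitely generated subgroup $\Pi_0\subset G(\F)$, which
  we may assume to contain $h(\pi_1W)$, $R(u)$ and $R(-1)$. Choose
  $\varepsilon$ such that its generators are analytic on
  $(0,\varepsilon)$. Relations among germs persist on this interval by
  analyticity, so b) holds for $\Pi_0$.

  Choose $t_0$ with $u'(t_0)\ne0$, and let $\Pi$ be generated by $\Pi_0$
  and the group of constant matrices $\ev_{t_0}(\Pi_0)$. Then b) holds
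  for $\Pi$. Define $\varphi$ by $e^{\ci\varphi}=u/u(t_0)$ and
  $\varphi(t_0)=0$. This gives a).

  Applying $\ev_{t_0}$, we see that $z(u(t_0))=0$ in $H_3(\Pi;\Q)$.
  Moreover $2z(-1)=z(1)=0$. Hence $z(v)=0$ in $H_3(\Pi;\Q)$. Represent
  $W$ by a three-chain $c$ in the bar complex of $h(\pi_1W)$ whose
  boundary is a fundamental cycle $a$ of $\Gamma$. Then $\rho^v_*[N]$
  is represented by $c-c'$, where $c'$ is the conjugate of $c$ by
  $R(v)$. The standard chain homotopy $D$ between conjugation and the
  identity gives $c-c'=\partial Dc+Da$. Because $R(v)$ commutes with
  $\Gamma$, the cycle $Da$ is, up to sign, the cross product of $a$ with
  $[R(v)^{\pm1}]$. So $\rho^v_*[N]=\pm z(v)=0$.
\end{proof}

\subsection{Construction of the manifold}

It remains to turn a homological filling into a geometric one. We use
the relative form of the Gromov--Phillips theorem; see \cite{Phillips}
and \cite[Section~7.2]{EM}.

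\begin{thm}[Gromov, Phillips]
  \label{thm:GP}
  Let $U$ be a manifold without boundary and $B\subset U$ a closed
  submanifold of codimension zero such that no component of
  $U\setminus B$ has compact closure. Let $X$ be a manifold with a
  foliation of codimension $\dim U$ and normal bundle $\nu$. Suppose that
  a smooth map $q\colon U\to X$ is covered by an isomorphism
  $TU\to q^*\nu$ that is induced by $dq$ near $B$. Then $q$ is
  homotopic, relative to $B$, to a map transverse to the foliation.
\end{thm}

From now on, we fix the data of Lemma~\ref{lem:family}.

\begin{lem}
  \label{lem:filling}
  There are a compact, connected, oriented smooth four-manifold $Y$, an
  interior point $y$, and a homomorphism $\rho\colon\pi_1Y\to\Pi$ such
  that:
  \begin{enumerate}[label=\alph*)]
  \item The oriented boundary of $Y$ consists of $k\ge1$ copies of $N$,
    and $\rho$ restricts on each of them to a conjugate of $\rho^v$.
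  \item $Y\setminus\{y\}$ has a hyperbolic metric, not necessarily
    complete, with holonomy $\ev_{t_0}\circ\rho$. Its developing map
    preserves orientation, and each boundary component is totally
    geodesic and isometric to~$N$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $\Pi$ act on $\Hy^4$ through $\ev_{t_0}$. The associated
  $\Hy^4$-bundle over the classifying space $B\Pi$ has contractible
  fibres, so its vertical tangent bundle defines an oriented vector
  bundle $\xi$ of rank four on $B\Pi$. Map $N$ to $B\Pi$ by $\rho^v$. As
  $v(t_0)=-1$, the quotient of $\Hy^4$ by $\pi_1N$ is a hyperbolic
  manifold $N\times\R$ in which $N\times\{0\}$ is totally geodesic. It
  provides an isomorphism
  \begin{equation}
    \label{eq:framing}
    \R\oplus TN\cong\xi|_N.
  \end{equation}
  We choose the direction of $\R$ so that \eqref{eq:framing} preserves
  orientation.

  Let $Z$ be the homotopy fibre of $w_2(\xi)\colon B\Pi\to K(\Z/2,2)$.
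  The map $Z\to B\Pi$ is an isomorphism on rational homology, and the
  pull-back of $\xi$ to $Z$ has a spin structure. Since $N$ is
  parallelizable, $N\to B\Pi$ lifts to $Z$. We give $N$ the spin
  structure induced by \eqref{eq:framing}. The spin bordism groups of a
  point are finite in degrees one to three. Therefore
  \[
    \Omega_3^{\mathrm{spin}}(Z)\otimes\Q\cong H_3(Z;\Q)\cong H_3(\Pi;\Q).
  \]
  By Lemma~\ref{lem:family}.c), some number $k\ge1$ of copies of
  $N\to Z$ bounds a compact spin manifold $Y\to Z$. After taking
  connected sums, we may assume that $Y$ is connected. This proves a).

  The bundles $TY$ and $\xi|_Y$ are spin bundles of rank four, and
  \eqref{eq:framing} identifies them as spin bundles over $\partial Y$.
  The group $\mathrm{Spin}(4)$ is two-connected, and, up to homotopy,
  $Y\setminus\{y\}$ arises from $\partial Y$ by attaching cells of
  dimension at most three. So the identification extends over
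  $Y\setminus\{y\}$.

  Attach a collar $\partial Y\times[0,\infty)$ to $Y$ and call the
  result $Y^+$. Let $X$ be the flat $\Hy^4$-bundle over $Y^+$ with
  holonomy $\ev_{t_0}\circ\rho$, endowed with its horizontal foliation.
  The developing map of $N\times\R$ defines a section transverse to this
  foliation near a closed collar $B=\partial Y\times[-1,\infty)$. Extend
  it to a section $q$ over $U=Y^+\setminus\{y\}$. Then $q^*\nu\cong\xi$,
  and the preceding paragraph supplies the isomorphism required in
  Theorem~\ref{thm:GP}. The set $U\setminus B$ is connected, and its
  closure is not compact because $y$ was removed. Hence $q$ is
  homotopic, relative to $B$, to a transverse map. Lift this map to the
  universal covers and project to $\Hy^4$. The result is an equivariant
  local diffeomorphism that extends the developing maps of the collars.
  It defines the metric in b).
\end{proof}

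\begin{thm}
  \label{thm:four}
  There is a compact, connected, oriented triangulated four-manifold $M$
  with an analytic flex that consists of geometric configurations and
  along which the volume has non-zero derivative.
\end{thm}

\begin{proof}
  Take $Y$, $y$ and $\rho$ from Lemma~\ref{lem:filling}, and let $O$ be
  an open ball around $y$ whose closure is disjoint from $\partial Y$.
  By subdividing a locally finite cover by small convex polytopes, we
  obtain a geodesic triangulation of $Y\setminus\{y\}$ in which the
  copies of $S$ are subcomplexes. Let $M$ be a regular neighbourhood, in
  the second barycentric subdivision, of a connected finite subcomplex
  containing $Y\setminus O$. Then $M$ is a compact hyperbolic manifold
  with polyhedral boundary, and
  \[
    \partial M=\partial Y\sqcup\Sigma,\qquad\Sigma\subset O.
  \]
  Let $\rho_t$ be the composition of $\pi_1M\to\pi_1Y$ with
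  $\ev_t\circ\rho$. The developing map gives a geometric configuration
  $(\rho_{t_0},p_{t_0})$. We define $p_t$ by the following rules and by
  $\rho_t$-equivariance.
  \begin{itemize}
  \item For each copy of $N$, choose a component of its preimage in
    $\widetilde M$. On it, $\rho$ induces $g\rho^vg^{-1}$ for some
    $g\in\Pi$, and the developing map is the inclusion of $\Hy^3$
    followed by $\ev_{t_0}(g)$. Use the bending map with angle
    $\varphi(t)$, followed by $\ev_t(g)$.
  \item For each component of $\Sigma$, choose a component of its
    preimage and put $p_t=p_{t_0}$ on it. This is consistent, because
    loops in $\Sigma$ are contractible in $O$ and so have trivial
    holonomy for all~$t$.
  \item Put $p_t=p_{t_0}$ at one lift of each interior vertex.
  \end{itemize}
  Every facet lies in $\Sigma$ or in a copy of $W$ or $W'$, so it moves
  by an isometry. Thus $(\rho_t,p_t)$ is an analytic flex. In the Klein
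  model, an embedded vertex star stays embedded when its vertices are
  moved slightly, and there are only finitely many orbits of stars.
  Hence the configurations are geometric for $t$ near $t_0$.

  The only ridges whose angles change are the triangles in the $k$
  copies of $S$. For these, $\varphi_F=\pm\varphi(t)$. The sign is the
  same throughout, because all copies of $N$ carry the same orientation
  and the same bending. Corollary~\ref{cor:schlafli} gives
  \[
    V(t)-V(t_0)=\pm\frac{k}{3}\operatorname{area}(S)\,\varphi(t).
  \]
  Since $\varphi'(t_0)\ne0$, the claim follows after shrinking the
  parameter interval.
\end{proof}

\begin{rem}
  The hypersurface $\Sigma$ does not flex, but it cannot be omitted from
  the construction. Without it, $M$ would have totally geodesic boundary
  at $t=t_0$. Kerckhoff and Storm \cite{KS} proved that the holonomy of
  such a compact manifold is infinitesimally rigid in dimension at least
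  four.
\end{rem}

\section{Conclusion}
\label{sec:conclusion}

The bellows property holds for all compact hyperbolic manifolds with
polyhedral boundary in odd dimensions $n\ge3$, and it fails in dimension
four. Both facts are consistent with the restriction
$w(\beta)\in\ci^n\omega_{n-2}\Z$ on the weight of a bond, which forces
the weight to vanish only for odd $n$.

Two questions remain. First, our construction gives no bound on the
number $k$ or on the number of simplices, and an explicit example would
be desirable. Second, we expect counterexamples in all even dimensions,
but we have not proved this. The argument for
Lemma~\ref{lem:vanishing} uses that all ideal triangles are congruent.
For $n\ge6$, the ridges of an ideal $n$-simplex have moduli, and a
further idea is needed.

\begin{thebibliography}{99}

\bibitem{Alexandrov} V.~Alexandrov. An example of a flexible polyhedron
  with nonconstant volume in the spherical space. \emph{Beitr\"age
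    Algebra Geom.} 38 (1997), 11--18.

\bibitem{BCG} G.~Besson, G.~Courtois, and S.~Gallot. In\'egalit\'es de
  Milnor--Wood g\'eom\'etriques. \emph{Comment. Math. Helv.} 82 (2007),
  753--803.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy. \emph{Real Algebraic
    Geometry}. Springer, 1998.

\bibitem{Brown} K.~S.~Brown. \emph{Cohomology of Groups}. Springer, 1982.

\bibitem{Chern} S.-S.~Chern. A simple intrinsic proof of the
  Gauss--Bonnet formula for closed Riemannian manifolds. \emph{Ann. of
    Math.} 45 (1944), 747--752.

\bibitem{CSW} R.~Connelly, I.~Sabitov, and A.~Walz. The bellows
  conjecture. \emph{Beitr\"age Algebra Geom.} 38 (1997), 1--10.

\bibitem{Dupont} J.~L.~Dupont. \emph{Scissors Congruences, Group
    Homology and Characteristic Classes}. World Scientific, 2001.

\bibitem{DS} J.~L.~Dupont and C.-H.~Sah. Scissors congruences, II.
  \emph{J. Pure Appl. Algebra} 25 (1982), 159--195.

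\bibitem{EM} Y.~Eliashberg and N.~Mishachev. \emph{Introduction to the
    $h$-Principle}. American Mathematical Society, 2002.

\bibitem{Fujii} M.~Fujii. Hyperbolic 3-manifolds with totally geodesic
  boundary which are decomposed into hyperbolic truncated tetrahedra.
  \emph{Tokyo J. Math.} 13 (1990), 353--373.

\bibitem{G14} A.~A.~Gaifullin. Generalization of Sabitov's theorem to
  polyhedra of arbitrary dimensions. \emph{Discrete Comput. Geom.} 52
  (2014), 195--220.

\bibitem{G15} A.~A.~Gaifullin. The analytic continuation of volume and
  the Bellows conjecture in Lobachevsky spaces. \emph{Sb. Math.} 206
  (2015), 1564--1609.

\bibitem{G17} A.~A.~Gaifullin. The bellows conjecture for small flexible
  polyhedra in non-Euclidean spaces. \emph{Mosc. Math. J.} 17 (2017),
  269--290.

\bibitem{GI} A.~A.~Gaifullin and L.~S.~Ignashchenko. Dehn invariant and
  scissors congruence of flexible polyhedra. \emph{Proc. Steklov Inst.
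    Math.} 302 (2018), 130--145.

\bibitem{GGLS} M.~Gallet, G.~Grasegger, J.~Legersk\'y, and J.~Schicho.
  Zero-sum cycles in flexible polyhedra. \emph{Bull. Lond. Math. Soc.}
  54 (2022), 112--125.

\bibitem{HSS} G.~Heged\"us, J.~Schicho, and H.-P.~Schr\"ocker. The
  theory of bonds: A new method for the analysis of linkages.
  \emph{Mech. Mach. Theory} 70 (2013), 407--424.

\bibitem{JM} D.~Johnson and J.~J.~Millson. Deformation spaces associated
  to compact hyperbolic manifolds. In \emph{Discrete Groups in Geometry
    and Analysis}, pages 48--106. Birkh\"auser, 1987.

\bibitem{KS} S.~P.~Kerckhoff and P.~A.~Storm. Local rigidity of
  hyperbolic manifolds with geodesic boundary. \emph{J. Topol.} 5
  (2012), 757--784.

\bibitem{Phillips} A.~Phillips. Smooth maps transverse to a foliation.
  \emph{Bull. Amer. Math. Soc.} 76 (1970), 792--797.

\bibitem{Sabitov} I.~Kh.~Sabitov. The volume as a metric invariant of
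  polyhedra. \emph{Discrete Comput. Geom.} 20 (1998), 405--425.

\end{thebibliography}

\end{document}
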